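\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{assum}[theo]{Assumptions}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbf R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\dX}{\partial X}

\title[Acoustic boundary conditions]{Acoustic boundary conditions as a bounded perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Groups of operators, Hermitian forms, wave equations with acoustic boundary conditions.}
\subjclass[2020]{47D06, 47D09, 35L20}

\begin{document}

\begin{abstract}
We give a short proof that the wave equation with acoustic boundary conditions
and bounded measurable coefficients is well-posed on open domains of $\R^n$:
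its generator differs by a bounded operator from the wave operator of one
Hermitian form. The same principle yields Mugnolo's Banach space version of
this result and his criterion for compactness of the resolvent. Neither
Dirichlet operators nor elliptic regularity are needed to construct the solutions.
\end{abstract}

\maketitle

\section{Introduction}

When the wall enclosing a fluid yields to the pressure of sound, the boundary
condition for the wave equation becomes an evolution equation of its own. The
standard model, cf.\ \cite{MI68} and \cite{BR74}, is
\begin{equation}\tag{ABC}
\left\{
\begin{array}{rcll}
\ddot\phi&=&c^2\Delta\phi &\text{in }\R\times\Omega,\\
m\ddot\delta&=&-d\dot\delta-k\delta-\rho\dot\phi &\text{on }\R\times\Gamma,\\
\dot\delta&=&\partial_\nu\phi &\text{on }\R\times\Gamma.
\end{array}
\right.
\end{equation}
The unknowns are the velocity potential $\phi$ in an open domain
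$\Omega\subset\R^n$, $n\ge1$, and the normal displacement $\delta$ of its
boundary $\Gamma$. The speed of sound $c>0$ is constant. The density $\rho$ of
the fluid and the mass, resistivity and stiffness $m,d,k$ of the wall belong to
$L^\infty(\Gamma)$. We only require that $\rho$ and $m$ be real and that
$\operatorname{ess\,inf}m>0$.

\bigskip
For constant $\rho>0$ and continuous coefficients of the physical sign, Beale
\cite{Be76} proved well-posedness by the Lumer--Phillips theorem. He also found
that for $n=3$ the generator does not have compact resolvent. Boundaries that
react like membranes are treated in \cite{MV}.

Well-posedness in the above generality is due to Mugnolo
\cite[Thm.~2.7]{Mu06a}, who deduced it from a result in Banach spaces. His proof
rests on the theory of one-sided coupled operator matrices
\cite{CENN03,KMN03}. There, boundary data are lifted to the interior by a
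Dirichlet operator, which gives a factorization and then a similarity to a matrix
with diagonal domain. The shortest account of this method that we know is
\cite[\S\S~3--4]{Mu06b}. To apply it to (ABC), one solves an inhomogeneous Robin
problem, proves a closedness property, and identifies the phase space of the
Robin Laplacian. By computing the resolvent, Mugnolo also characterized its
compactness \cite[Thm.~3.12]{Mu06a} and so settled a conjecture from
\cite{GGG03}. He reports that C.~Gal obtained similar results independently.

\bigskip
Our aim is to prove these theorems without that machinery. From \cite{Mu06a} we
take the variable $y=\dot\delta+\frac\rho m\phi|_\Gamma$, which makes the two
boundary rows of the first order system bounded operators. Bounded rows do not
affect the generator property, so we are free to replace them. For (ABC) we choose
\[
\dot y=\delta,\qquad \dot\delta=c^2\phi|_\Gamma .
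\]
With these rows the system is the ordinary wave equation, in the unknown
$(\phi,y)$, of a Hermitian form on $H^1(\Omega)\times L^2(\Gamma)$. The theorems
of Riesz and Stone then suffice. We know of no earlier use of this form for (ABC).

In the Banach space setting we choose the rows so that the operator becomes a
direct sum of a known generator and a scalar. This is a coordinate-free shortcut
through the method of \cite{CENN03,KMN03,Mu06b}. The underlying splitting of a
domain along an eigenspace is Greiner's \cite{Gr87}, and the boundary feedback
was already regarded as a bounded perturbation in \cite[Rem.~2.10]{Mu06a}.

\bigskip
Section~2 contains both well-posedness proofs. They share one lemma and are
otherwise independent. In Section~3 we read off the compactness results. In
Section~4 we note that neutral acoustic boundary conditions require no new argument.

\section{General setting and well-posedness}

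All spaces are complex. We use the framework of \cite{Mu06a}.

\begin{assum}\label{ass}\leavevmode
\begin{itemize}
\item[(A$_1$)] $X,Y,\dX$ are Banach spaces, and $Y$ is continuously embedded in $X$.
\item[(A$_2$)] $A$ is a linear map from a subspace $D(A)$ of $Y$ into $X$.
\item[(A$_3$)] $R$ is a linear map from $D(A)$ onto $\dX$.
\item[(A$_4$)] $B_1,B_2\in\mathcal L(Y,\dX)$.
\item[(A$_5$)] $B_3,B_4\in\mathcal L(\dX)$.
\item[(A$_6$)] The map $u\mapsto(Au,Ru)$ has closed graph in $Y\times X\times\dX$.
\item[(A$_7$)] $A_0:=A|_{\ker R}$ generates a cosine function with phase space $Y\times X$.
\end{itemize}
\end{assum}

Condition (A$_7$) means that $A_0$ is closed in $X$ and that
\[
G(u,v):=(v,A_0u),\qquad D(G):=D(A_0)\times Y,
\]
generates a $C_0$-group on $Y\times X$, cf.\ \cite[Thm.~3.14.11]{ABHN01}. With
$L:=R+B_2$, the abstract version of (ABC) is
\begin{equation}\tag{AIBVP$_2$}
\left\{
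\begin{array}{l}
\ddot u=Au,\qquad \dot x=Lu,\qquad
\ddot x=B_1u+B_2\dot u+B_3x+B_4\dot x\qquad\text{on }\R,\\
(u,\dot u,x,\dot x)(0)=(f,g,h,j).
\end{array}
\right.
\end{equation}
We work in the space $\cX:=Y\times X\times\dX\times\dX$.

\begin{defi}
A \emph{classical solution} is a pair of functions
$u\in C^2(\R,X)\cap C^1(\R,Y)$ and $x\in C^2(\R,\dX)$ such that $u(t)\in D(A)$
and (AIBVP$_2$) holds for every $t$. The problem is \emph{well-posed} if it has
exactly one classical solution whenever $f\in D(A)$, $g\in Y$, $h\in\dX$ and
$j=Lf$, and if there are constants $C,\kappa$, independent of the data, with
\begin{equation}\label{est}
\|(u,\dot u,x,\dot x)(t)\|_{\cX}\le Ce^{\kappa|t|}\,\|(f,g,h,j)\|_{\cX},
\qquad t\in\R.
\end{equation}
\end{defi}

For each $K\in\mathcal L(\cX,\dX\times\dX)$ define an operator on $\cX$ by
\[
\cA_KU:=(v,Au,KU),\qquad
U\in\cD:=\{(u,v,x,y):u\in D(A),\ v\in Y,\ x\in\dX,\ y=Ru\}.
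\]
The domain does not depend on $K$. One member of this family is
\begin{equation}\label{A}
\cA(u,v,x,y):=\big(v,\ Au,\ y+B_2u,\ B_1u+B_3x+B_4(y+B_2u)\big),
\end{equation}
which is the operator matrix of \cite[(2.8)]{Mu06a}. The following lemma does
not use (A$_6$), (A$_7$), or the surjectivity of $R$.

\begin{lemma}\label{rows}
If $\cA_K$ generates a $C_0$-group for one $K$, then so does $\cA$, and
{\rm(AIBVP$_2$)} is well-posed.
\end{lemma}

\begin{proof}
The difference $\cA-\cA_K$ is bounded. Hence $\cA$ generates a group, by the
bounded perturbation theorem \cite[Thm.~III.1.3]{EN00} applied to $\pm\cA_K$.

If $(u,x)$ is a classical solution, then $U:=(u,\dot u,x,\dot x-B_2u)$ belongs
to $C^1(\R,\cX)$, takes values in $\cD$, and satisfies $\dot U=\cA U$.
Conversely, let $U=(u,v,x,y)$ have these three properties. Then
$u\in C^1(\R,Y)$ and $\dot u=v\in C^1(\R,X)$, with $\ddot u=Au$. Moreover
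$\dot x=y+B_2u=Lu$ is of class $C^1$, and
\[
\ddot x=\dot y+B_2\dot u=B_1u+B_2\dot u+B_3x+B_4\dot x .
\]
For admissible data $U_0:=(f,g,h,j-B_2f)$ lies in $\cD$, so the unique classical
solution is given by $e^{t\cA}U_0$. The estimate \eqref{est} follows because
$(u,v,x,z)\mapsto(u,v,x,z-B_2u)$ is an isomorphism of $\cX$.
\end{proof}

Our first choice of $K$ gives the abstract result
\cite[Prop.~2.4 and Lemma~2.6]{Mu06a}.

\begin{prop}\label{abs}
Under the Assumptions~\ref{ass}, $\cA$ generates a $C_0$-group and
{\rm(AIBVP$_2$)} is well-posed.
\end{prop}

\begin{proof}
Fix $\lambda$ in the resolvent set of $G$ and let
$K(u,v,x,y):=(\lambda x,\lambda y)$. Identify $Y\times X$ with
$\cX_0:=Y\times X\times\{0\}\times\{0\}$. Then $\cD\cap\cX_0=D(G)$, and
$\cA_K=G$ there. The space
\[
N:=\ker(\lambda-\cA_K)=\{(u,\lambda u,x,Ru):u\in D(A),\ Au=\lambda^2u,\ x\in\dX\}
\]
is closed by (A$_6$), and $N\cap\cX_0=\ker(\lambda-G)=\{0\}$.

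Given $U\in\cX$, (A$_3$) provides $W\in\cD$ with $U-W\in\cX_0$. By the choice of
$K$, the vector $(\lambda-\cA_K)W$ lies in $\cX_0$, so it equals
$(\lambda-G)W_0$ for some $W_0\in D(G)$. Thus $W-W_0\in N$ and $U\in\cX_0+N$.

Being closed and complementary, $\cX_0$ and $N$ form a topological direct sum.
Since $N\subset\cD$, we have $\cD=D(G)\oplus N$, that is,
\begin{equation}\label{sum}
\cA_K=G\oplus\lambda I_N\qquad\text{on}\qquad\cX=\cX_0\oplus N .
\end{equation}
This operator generates the group $e^{tG}\oplus e^{\lambda t}I_N$, and
Lemma~\ref{rows} applies.
\end{proof}

\bigskip
We turn to (ABC). Subscripts $\Omega$ and $\Gamma$ indicate $L^2$-norms and
inner products. As usual, smoothness of a non-compact boundary is meant to be
uniform. All we need from it is the standard trace inequality: for every
$\varepsilon>0$ there is $C_\varepsilon$ such that
\begin{equation}\label{trace}
\|u\|_\Gamma^2\le\varepsilon\|\nabla u\|_\Omega^2+C_\varepsilon\|u\|_\Omega^2,
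\qquad u\in H^1(\Omega).
\end{equation}
This holds even for uniformly Lipschitz boundaries. One applies the divergence
theorem to $|u|^2F$, where $F$ is a bounded Lipschitz field with
$F\cdot\nu\ge1$, cf.\ \cite[Thm.~1.5.1.10]{Gr85}.

For $u\in H^1(\Omega)$ with $\Delta u\in L^2(\Omega)$, and $z\in L^2(\Gamma)$, we
write $\partial_\nu u=z$ if
\begin{equation}\label{green}
(\nabla u,\nabla\psi)_\Omega+(\Delta u,\psi)_\Omega=(z,\psi)_\Gamma
\qquad\text{for all }\psi\in H^1(\Omega).
\end{equation}
Let $D(A)$ consist of those $u$ for which such a $z$ exists. By Green's formula
it contains $H^2(\Omega)$. Then (ABC) is the problem (AIBVP$_2$) with
$\beta:=\rho/m$ and
\begin{gather*}
X:=L^2(\Omega),\qquad Y:=H^1(\Omega),\qquad\dX:=L^2(\Gamma),\qquad
A:=c^2\Delta,\qquad Ru:=\partial_\nu u+\beta u|_\Gamma,\\
B_1:=0,\qquad B_2u:=-\beta u|_\Gamma,\qquad B_3:=-k/m,\qquad B_4:=-d/m .
\end{gather*}

Recall the textbook construction of the wave group of a form, cf.\
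\cite[\S~7.1]{ABHN01}. Let $V\hookrightarrow H$ be densely embedded Hilbert
spaces. Let $q$ be a bounded Hermitian form on $V$ such that
$q+\omega(\cdot,\cdot)_H$ is coercive for some $\omega\in\R$. Write $Sw=p$ if
$w\in V$, $p\in H$ and $q(w,\cdot)=(p,\cdot)_H$ on $V$. Then
\begin{equation}\label{wave}
(w,p)\mapsto(p,-Sw),\qquad (w,p)\in D(S)\times V,
\end{equation}
generates a $C_0$-group on $V\times H$. Indeed, take $q+\omega(\cdot,\cdot)_H$
as the inner product of $V$. The operator $(w,p)\mapsto(p,-Sw-\omega w)$ is then
skew-symmetric, and it is onto by the Riesz representation theorem. Hence it is
skew-adjoint and Stone's theorem applies. The term $\omega w$ is a bounded
perturbation.

\begin{theo}\label{main}
Let $\Omega\subset\R^n$, $n\ge1$, be an open domain with smooth boundary. Then
$\cA$ generates a $C_0$-group and {\rm(ABC)} is well-posed. In particular, all data
\[
\phi(0)\in H^2(\Omega),\qquad\dot\phi(0)\in H^1(\Omega),\qquad
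\delta(0),\dot\delta(0)\in L^2(\Gamma)
\]
with $\partial_\nu\phi(0)=\dot\delta(0)$ determine a unique classical solution,
which depends continuously on them in the sense of \eqref{est}.
\end{theo}

\begin{proof}
On $V:=H^1(\Omega)\times L^2(\Gamma)\hookrightarrow H:=L^2(\Omega)\times L^2(\Gamma)$
consider the bounded Hermitian form
\[
q\big((u,y),(\psi,\eta)\big):=
c^2\big[(\nabla u,\nabla\psi)_\Omega+(\beta u,\psi)_\Gamma
-(y,\psi)_\Gamma-(u,\eta)_\Gamma\big].
\]
By \eqref{trace}, for $(\psi,\eta)=(u,y)$ the boundary terms in the bracket have
total modulus at most
\[
(\|\beta\|+1)\|u\|_\Gamma^2+\|y\|_\Gamma^2
\le\tfrac12\|\nabla u\|_\Omega^2+C\|u\|_\Omega^2+\|y\|_\Gamma^2 .
\]
So $q+\omega(\cdot,\cdot)_H$ is coercive for large $\omega$.

Testing with $(\psi,0)$ and with $(0,\eta)$, we see that $S(u,y)=(p,r)$ if and only if
\[
(\nabla u,\nabla\psi)_\Omega-c^{-2}(p,\psi)_\Omega=(y-\beta u,\psi)_\Gamma
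\quad\text{for all }\psi\in H^1(\Omega),\qquad\text{and}\qquad r=-c^2u|_\Gamma .
\]
By taking $\psi\in C_c^\infty(\Omega)$ and then using \eqref{green}, the first
condition says exactly that $p=-c^2\Delta u$ and $\partial_\nu u=y-\beta u|_\Gamma$.
Thus
\[
D(S)=\{(u,y):u\in D(A),\ Ru=y\},\qquad -S(u,y)=(Au,c^2u|_\Gamma).
\]
The generator \eqref{wave} therefore maps $((u,y),(v,x))$ to
$((v,x),(Au,c^2u|_\Gamma))$. With the coordinates listed in the order
$(u,v,x,y)$, its domain is $\cD$ and it equals $\cA_K$ for
\[
K(u,v,x,y):=(c^2u|_\Gamma,\ x).
\]
This $K$ is bounded, and Lemma~\ref{rows} completes the proof.
\end{proof}

\begin{rem}
In \cite{Mu06a} the domain of $A$ is written as
$\{u\in H^{3/2}(\Omega):\Delta u\in L^2(\Omega)\}$. This gives the same classical
solutions. Indeed, by the classical regularity theorem for the Neumann problem,
$u\in H^1(\Omega)$, $\Delta u\in L^2(\Omega)$ and $\partial_\nu u\in L^2(\Gamma)$
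imply $u\in H^{3/2}(\Omega)$. See \cite[Chap.~2, Thm.~7.4]{LM72} for bounded
smooth domains; the unbounded case follows by localization. This fact serves
only to compare the two descriptions.
\end{rem}

\section{Compactness of the resolvent}

A generator has compact resolvent if and only if its domain, with the graph
norm, is compactly embedded \cite[Prop.~II.4.25]{EN00}. Bounded perturbations do
not affect this property. Hence \eqref{sum} already contains
\cite[Thm.~3.12]{Mu06a}. That theorem also involves the operator
\[
\mathbb A_0(u,v,x):=(v,A_0u,B_2u),\qquad D(\mathbb A_0):=D(A_0)\times Y\times\dX,
\]
on $Y\times X\times\dX$. We write $[D(A_0)]$ for $D(A_0)$ with its graph norm.

\begin{theo}
Under the Assumptions~\ref{ass}, the following are equivalent.
\begin{itemize}
\item[a)] The resolvent of $\cA$ is compact.
\item[b)] The resolvent of $\mathbb A_0$ is compact.
\item[c)] $\dim\dX<\infty$, and both embeddings
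$[D(A_0)]\hookrightarrow Y\hookrightarrow X$ are compact.
\end{itemize}
\end{theo}

\begin{proof}
Up to bounded perturbations, $\cA$ is $G\oplus0$ on $\cX_0\oplus N$, where
$N\cong\cX/\cX_0\cong\dX\times\dX$, and $\mathbb A_0$ is $G\oplus0$ on
$(Y\times X)\times\dX$. So each of a) and b) says that $\dim\dX<\infty$ and that
$G$ has compact resolvent. By the closed graph theorem $[D(A_0)]$ embeds
continuously in $Y$, so the graph norm of $G$ is equivalent to the norm of
$[D(A_0)]\times Y$. The embedding of this space in $Y\times X$ is the product of
the two embeddings in c).
\end{proof}

For (ABC), the statement conjectured in \cite{GGG03} and proved in
\cite[Cor.~3.13]{Mu06a} can be seen directly from the domain $\cD$.

\begin{cor}
Let $\Omega$ be bounded. The generator $\cA$ of Theorem~\ref{main} has compact
resolvent precisely when $n=1$.
\end{cor}

\begin{proof}
For every $x\in L^2(\Gamma)$ we have $(0,0,x,0)\in\cD$ and
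$\cA(0,0,x,0)=(0,0,0,B_3x)$. On this copy of $L^2(\Gamma)$ the graph norm is thus
equivalent to the norm of $\cX$. If $n\ge2$ the copy is infinite dimensional, so
the embedding of $\cD$ is not compact. If $n=1$, then $\Omega$ is an interval and
$L^2(\Gamma)=\mathbf C^2$. A set bounded in the graph norm is then bounded in
$H^2(\Omega)\times H^1(\Omega)\times\mathbf C^4$, hence relatively compact in
$\cX$ by Rellich's theorem.
\end{proof}

\section{Neutral acoustic boundary conditions}

Finally, let $\Omega$ be bounded, with smooth boundary split into disjoint parts
$\Gamma_0$ and $\Gamma_1$. Let $\rho\in\R$ and $m>0$ be constants, and let
$d,k\in L^\infty(\Gamma_1)$. Let $M\le0$ be the self-adjoint Laplace--Beltrami
operator in $L^2(\Gamma_1)$, and put $T:=(1-M)^{-1}$. The Timoshenko model, as
interpreted in \cite[\S~5]{Mu06a}, is
\begin{equation}\tag{TM}
\left\{
\begin{array}{ll}
\ddot\phi=c^2\Delta\phi &\text{in }\R\times\Omega,\\
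\partial_\nu\phi=0 &\text{on }\R\times\Gamma_0,\\
m\ddot\delta=-T(d\dot\delta+k\delta+\rho\dot\phi),\qquad
\dot\delta=\partial_\nu\phi &\text{on }\R\times\Gamma_1.
\end{array}
\right.
\end{equation}
We recover \cite[Thm.~5.5]{Mu06a}.

\begin{theo}
The problem {\rm(TM)} is well-posed, with $X=L^2(\Omega)$, $Y=H^1(\Omega)$ and
$\dX=L^2(\Gamma_1)$.
\end{theo}

\begin{proof}
In \eqref{green} and in all that follows it, replace $\Gamma$ by $\Gamma_1$. This
builds the Neumann condition on $\Gamma_0$ into $D(A)$. Put
$\beta:=\frac\rho mT$, $B_3x:=-\frac1mT(kx)$ and $B_4x:=-\frac1mT(dx)$. The proof
of Theorem~\ref{main} uses only \eqref{trace}, the boundedness of $B_3$ and
$B_4$, and the fact that $\beta$ is bounded and self-adjoint on $\dX$. It
therefore applies unchanged.
\end{proof}

\end{document}
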